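\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{The optimum and backbone of random MAX 2-SAT near the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random 2-SAT formula with $n$ variables and $m$ clauses becomes unsatisfiable as $m$ passes $n$. We study the least number of clauses violated by an assignment when $m=(1+\eps)n$. Coppersmith, Gamarnik, Hajiaghayi and Sorkin placed this number between the orders $\eps^3n/\log(1/\eps)$ and $\eps^3n$. We show that it equals $(\gamma+o(1))\eps^3n$, for an absolute constant $\gamma$, whenever $\eps\to0$ and $\eps^3n\to\infty$. We prove that $\frac3{20}<\gamma<\frac3{16}$, and we obtain the mean square size of the backbone, averaged over the number of clauses. The proof reduces the formula to its kernel, in which almost every variable occurs exactly three times.
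\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivation}
On $n$ Boolean variables there are $2n(n-1)$ clauses formed by two literals of distinct variables. Let $F(n,m)$ be the formula given by a uniformly random set of $m$ of them. Chv\'atal and Reed \cite{CR} and Goerdt \cite{Goerdt} located the satisfiability threshold of $F(n,m)$ at $m=n$. Bollob\'as, Borgs, Chayes, Kim and Wilson \cite{BBCKW} then showed that the transition takes place in a window of width $n^{2/3}$, and they described the \emph{weakly supercritical regime} above this window.

\begin{theorem}[\cite{BBCKW}]\label{t:BBCKW}
Let $m=(1+\eps)n$, where $\eps^3n\to\infty$ and $\eps=o(1)$. Then $F(n,m)$ is satisfiable with probability $\exp\left(-\Theta(\eps^3n)\right)$.
\end{theorem}

Once a formula $F$ is unsatisfiable, one can ask how far it is from being satisfiable. Let $u(F)$ be the minimum, over all assignments, of the number of violated clauses. Computing $u(F)$ is the NP-hard problem MAX 2-SAT. Its phase transition was studied by Coppersmith, Gamarnik, Hajiaghayi and Sorkin.

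\begin{theorem}[\cite{CGHS}]\label{t:CGHS}
Let $m=\lfloor(1+\eps)n\rfloor$.
\begin{enumerate}[(i)]
\item There is a constant $a>0$ such that for every sufficiently small fixed $\eps>0$,
\[
\frac{a\eps^3}{\log(1/\eps)}-o(1)\le \frac{\E\, u(F(n,m))}{n}\le\frac{\eps^3}{3}+O(\eps^4)+o(1).
\]
\item If $\eps=\lambda n^{-1/3}$ with $\lambda>1$, then $\E\, u(F(n,m))=O(\lambda^3)$.
\end{enumerate}
\end{theorem}

Their work left open the true behaviour in (i), and whether (ii) is sharp. The corresponding logarithmic gap for MAX CUT was closed, up to a constant factor, by Gishboliner, Krivelevich and Kronenberg \cite{GKK}.

At a fixed density, the interpolation method gives further information. Bayati, Gamarnik and Tetali \cite{BGT} proved that the limit
\[
e(c):=\lim_{n\to\infty}\frac{\E\, u(F(n,\lfloor cn\rfloor))}{n}
\]
exists for each $c>0$. Franz and Leone \cite{FL}, see also \cite{PT}, proved that the replica symmetric expression of Monasson and Zecchina \cite{MZ} is a lower bound for $e(c)$. As we show in Section \ref{s:constant}, their inequality is enough to remove the logarithm from Theorem \ref{t:CGHS}, although we have not seen this consequence recorded. The inequality is not expected to be tight. Neither result shows that $e(1+\eps)/\eps^3$ converges, or gives an asymptotic formula when $\eps$ depends on $n$.

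Here we prove such a formula in the whole weakly supercritical regime.

\subsection{Main results}
We say that an event holds \emph{whp} if its probability tends to one as $n\to\infty$. Our first result shows that a single constant governs the optimum from the edge of the critical window up to small fixed $\eps$.

\begin{theorem}\label{t:main}
There are constants $\gamma,C>0$ such that the following holds. Let $m=(1+\eps)n$, where $\eps=\eps(n)\le1$ and $\eps^3n\to\infty$. Then
\[
\E\left|u(F(n,m))-\gamma\eps^3n\right|\le(C\eps+o(1))\,\eps^3n.
\]
In particular, if also $\eps=o(1)$, then whp $u(F(n,m))=(\gamma+o(1))\eps^3n$.
\end{theorem}

For fixed $\eps$ this gives $e(1+\eps)=\gamma\eps^3+O(\eps^4)$. By a diagonal argument it also sharpens Theorem \ref{t:CGHS}(ii) to
\[
\lim_{\lambda\to\infty}\limsup_{n\to\infty}\left|\lambda^{-3}\,\E\, u\left(F(n,\lfloor n+\lambda n^{2/3}\rfloor)\right)-\gamma\right|=0.
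\]

We do not obtain a closed form for $\gamma$. We can, however, express it through a model with no parameters and bound it within a factor of $\frac54$. For even $N$, the \emph{random cubic formula} $K_N$ has $N$ variables, each with two positive occurrences and one negative occurrence. Its clauses are given by a uniformly random pairing of the $3N$ occurrences.

\begin{theorem}\label{t:constant}
The constant in Theorem \ref{t:main} is $\gamma=8\lim_{N\to\infty}\E\, u(K_N)/N$, and
\[
\frac3{20}<\gamma\le\frac1\pi\arccos\frac56<\frac3{16}.
\]
\end{theorem}

Thus the constant $\frac13$ in Theorem \ref{t:CGHS} is not optimal.

Our last result concerns the \emph{backbone} $B(F)$, the set of literals which are false in every optimal assignment. This is the order parameter proposed by Monasson and Zecchina. It is not monotone in $F$, and the analysis in \cite{BBCKW} uses instead a monotone superset, the \emph{spine}, whose expected size in our regime is $(4+o(1))\eps n$.

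\begin{theorem}\label{t:backbone}
Let $m=(1+\eps)n$, where $\eps^3n\to\infty$ and $\eps=o(1)$. Then
\[
\sum_{j=0}^{m-1}\E\,|B(F(n,j))|^2=(4\gamma+o(1))\eps^3n^3.
\]
\end{theorem}

For small fixed $\delta>0$, the root mean square of $|B(F(n,j))|$ over $m\le j<m+\delta\eps n$ is therefore $(\sqrt{12\gamma}+O(\delta)+o(1))\eps n$, where $1.34<\sqrt{12\gamma}<1.5$. In this averaged sense the backbone has the same order as the spine, but is less than half its size.

\subsection{Key proof ideas}
Our starting point is the \emph{core and kernel} method of Bollob\'as \cite{Bollobas} and {\L}uczak \cite{Luczak}, which Do, Erde, Kang and Missethan \cite{DEKM} adapted to random bipartite graphs near the critical point. One strips off the tree-like parts of a sparse structure and contracts its bare paths. What remains is a kernel whose size is controlled by the excess, which is of order $\eps^3n$. In \cite{DEKM} this decomposition is used for counting. We use it for optimisation, as was done for cuts in \cite{GKK}.

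For formulas, the two operations are the removal of pure literals and resolution, and both preserve $u$ exactly. The kernel of $F(n,m)$ turns out to be close to $K_N$ with $N$ about $8\eps^3n$. So a problem with two parameters becomes a problem with one, and it remains to show that $\E\, u(K_N)/N$ converges. For this we adapt the interpolation argument for prescribed degrees of Salez \cite{Salez}, which builds on \cite{BGT}.

We find the order of the kernel with the cut-off line algorithm of Kim \cite{Kim}, who used it to determine the size of the core in the same regime; see also \cite{JL}. Since we need estimates in mean, we include a full proof.

The lower bound on $\gamma$ comes from the inequality of Franz and Leone. For the upper bound we show that two random clauses cost no more, on average, than one random parity constraint. We then apply the kernel reduction a second time, to the parity constraints. On the resulting cubic graph we use a signed version of a construction of Lichev and Mitsche \cite{LM}.

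\subsection{Overview of the paper}
Section \ref{s:prelim} introduces the auxiliary models and some standard tools. In Section \ref{s:kernel} we describe the kernel and state two results on cubic instances, whose proofs are deferred to Section \ref{s:cubic}. Theorems \ref{t:main}--\ref{t:backbone} are deduced in Section \ref{s:proofs}. Section \ref{s:discussion} contains open problems, and Appendix \ref{s:appendix} contains a martingale estimate.

\section{Preliminaries}\label{s:prelim}
Implicit constants are absolute unless a subscript indicates otherwise. We write $x^+=\max\{x,0\}$ and $\|X\|_k=(\E|X|^k)^{1/k}$, and we identify assignments with vectors $\sigma\in\{\pm1\}^n$.

A \emph{signed graph} is a multigraph on the variables in which each edge $xy$ has a sign $s\in\{\pm1\}$. The edge is satisfied if $\sigma_x\sigma_y=s$. Clauses and signed edges are both called \emph{constraints}, and a multiset of constraints is an \emph{instance}. We define $u$ and the backbone for instances as for formulas. Adding a constraint increases $u$ by one if every optimal assignment violates it, and otherwise leaves $u$ unchanged.

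Let $F^*(n,m)$ consist of $m$ independent clauses, each formed by two independent uniform literals. Let $G^*(n,m)$ consist of $m$ independent edges, each with independent uniform ends and a uniform sign. The formula $F(n,m)$ is distributed as $F^*(n,m)$ conditioned on having no repeated clause and no clause with a repeated variable. For $m\le2n$ this event has probability
\begin{equation}\label{e:simple}
\prod_{i<m}\left(1-\frac1n-\frac{i}{2n^2}\right)=\Omega(1).
\end{equation}

A \emph{site} is a literal in the case of formulas, and a variable in the case of signed graphs. An occurrence of a site in a constraint is a \emph{point}. Given a set $P$ of an even number of points, each attached to a site, the \emph{uniform instance} $I(P)$ is obtained by pairing the points uniformly at random. For signed graphs, the pairs also receive independent uniform signs.

\begin{lemma}\label{l:pairing}
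Let $P'\subseteq P$ be sets of points, both of even size.
\begin{enumerate}[(i)]
\item If $f$ changes by at most one when a pair is added or deleted, then $\Var f(I(P))=O(|P|)$.
\item There is a coupling in which $|u(I(P))-u(I(P'))|\le|P\setminus P'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), reveal the pairs and their signs one at a time. By a switching, any two outcomes of one step can be coupled so that the final instances differ by replacing at most two pairs. Hence the Doob martingale of $f$ has bounded increments.

For (ii), keep the pairs of $I(P)$ which lie inside $P'$, and pair the other points of $P'$ uniformly, with fresh signs. The law of the resulting pairing is invariant under permutations of $P'$, so it is uniform. Each of the two instances arises from their common part by adding at most $|P\setminus P'|$ constraints.
\end{proof}

We will use the following form of the subadditive lemma.

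\begin{lemma}[de Bruijn and Erd\H{o}s \cite{dBE}]\label{l:subadd}
Let $\varphi$ be positive and increasing with $\int_1^\infty\varphi(t)t^{-2}\,dt<\infty$. If $a_i\ge0$ and $a_{i+j}\le a_i+a_j+\varphi(i+j)$ whenever $i/2\le j\le2i$, then $a_i/i$ converges to a finite limit.
\end{lemma}

We also need the standard differentiation formula for Poisson processes. Let $\nu_0,\nu_1$ be finite measures and let $\Pi_t$ be a Poisson process with intensity $(1-t)\nu_0+t\nu_1$. If $f$ changes by at most one when an element is added, then
\begin{equation}\label{e:derivative}
\frac{d}{dt}\E f(\Pi_t)=\E\int\left(f(\Pi_t+x)-f(\Pi_t)\right)(\nu_1-\nu_0)(dx).
\end{equation}

\section{Kernel structure of $F(n,m)$}\label{s:kernel}
We treat formulas and signed graphs together. Put
\[
(\kappa,\alpha)=(2,8)\ \text{ for formulas},\qquad(\kappa,\alpha)=\left(1,\tfrac43\right)\ \text{ for signed graphs}.
\]
The \emph{Poisson instance} $I(n,c)$ is defined as follows. Give each of the $\kappa n$ sites an independent $\Po(c)$ number of points, condition on the total being an even number $2M$, and take the uniform instance on these points. Given $M$, this is distributed as $F^*(n,M)$ or $G^*(n,M)$.

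We write $\E_0$ for expectation before the conditioning. The total is even with probability at least $\frac12$, so $\E Y\le2\E_0Y$ for every $Y\ge0$. In particular $\E|M-\kappa cn/2|=O(\sqrt n)$ for $c\le2$.

\subsection{Cores and kernels}
Two distinct points are \emph{mates} if they belong to the same variable and, in the case of formulas, to opposite literals. A point with no mate is \emph{pure}. The \emph{core} of an instance is its largest subinstance without pure points. It is obtained by repeatedly deleting a constraint which contains a pure point, together with both of its points.

The \emph{kernel} $\ker I$ is obtained from the core of $I$ by suppressing, one at a time, the variables with exactly two points. If these two points form a constraint, we delete it. Otherwise they lie in two constraints, which we replace by a single constraint on the other two points. Thus $(a\vee x)$ and $(\bar x\vee b)$ become $(a\vee b)$, and two signed edges become one edge carrying the product of their signs.

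\begin{lemma}\label{l:reduction}
\leavevmode
\begin{enumerate}[(i)]
\item Every formula $F$ satisfies $u(F)=u(\ker F)$.
\item Every signed graph $G$ satisfies $u(G)\le u(\ker G)+z(G)$, where $z(G)$ is the maximum number of vertex-disjoint cycles in $G$.
\item Given its set of points, $\ker I(n,c)$ is the uniform instance on that set.
\end{enumerate}
\end{lemma}

\begin{proof}
A constraint with a pure point can be satisfied by resetting the variable of that point, and this violates no further constraint. So passing to the core preserves $u$.

Next consider a suppression which merges two constraints, and fix the values of all other variables. The best value of the suppressed variable violates exactly one of the two old constraints if the new constraint is violated, and neither of them otherwise. So merging preserves $u$. A constraint deleted during a suppression is either a tautology $(x\vee\bar x)$ or a loop, and the deleted loops come from vertex-disjoint cycles of $G$. This proves (i) and (ii).

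The core can be found by revealing only the partners of pure points, so it is uniform given its points. Suppression commutes with every permutation of the points of the kernel, and so the pairing of the kernel is uniform too. Its signs are products over disjoint non-empty sets of independent uniform signs, and hence are independent and uniform.
\end{proof}

\subsection{Cubic instances}
We call a variable of the kernel \emph{cubic} if it has exactly three points. In a formula, such a variable has two positive points and one negative point, after exchanging the names of its literals if necessary. The uniform instance on an even number $N$ of cubic variables is therefore $K_N$. We write $H_N$ for the corresponding random signed cubic graph. The next two results are proved in Section \ref{s:cubic}.

\begin{theorem}\label{t:cubiclimit}
The limit $\rho:=\lim_{N\to\infty}\E\, u(K_N)/N$, taken over even $N$, exists.
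\end{theorem}

\begin{theorem}\label{t:cubicsigned}
Let $\eta=\frac1\pi\arccos\frac56$. Then $\E\, u(H_N)\le\left(\frac34\eta+o(1)\right)N$ as $N\to\infty$.
\end{theorem}

\subsection{The order of the kernel}
We now show that the kernel is almost cubic, and find its order.

\begin{theorem}\label{t:kernel}
There is a constant $\eps_0\in(0,1)$ such that the following holds. Let $c=1+\eps$, where $\eps\le\eps_0$ and $\eps^3n\to\infty$. Let $N$ be the number of cubic variables of $\ker I(n,c)$, and let $R$ be the number of points at its other variables. Then
\[
\E\left|N-\alpha\eps^3n\right|+\E R\le(O(\eps)+o(1))\,\eps^3n.
\]
\end{theorem}

To prepare for the proof, give each point an independent uniform \emph{height} in $[0,c]$. For $0<\theta\le c$ let $P_\theta$ be the set of points of height less than $\theta$. For $x\in P_\theta$ let $j_\theta(x)$ be the number of mates of $x$ in $P_\theta$. Define
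\[
\Gamma(\theta)=\sum_{x\in P_\theta}(j_\theta(x)-1)^+,\qquad V(\theta)=\sum_{x\in P_\theta}\left((j_\theta(x)-1)^+\right)^4.
\]
Let $S_k(\theta)$ count the points $x\in P_\theta$ with $j_\theta(x)\ge1$ whose variable has at least $k$ points in $P_\theta$. All these quantities are non-decreasing in $\theta$.

Before the conditioning, the sites have independent $\Po(\theta)$ numbers of points in $P_\theta$. Hence
\begin{equation}\label{e:means}
\E_0\Gamma(\theta)=\kappa n\theta^2\psi(\theta),\qquad
\E_0S_3(\theta)=3\alpha\left(\frac\theta2\right)^3n+O(\theta^4n),\qquad
\E_0S_4(\theta)=O(\theta^4n),
\end{equation}
where
\[
\psi(\theta)=\frac{\theta-1+e^{-\theta}}{\theta}=\int_0^1\left(1-e^{-\theta s}\right)ds.
\]
The function $\psi$ is increasing and concave. It satisfies $\psi(\theta)=\theta/2+O(\theta^2)$, and $\psi(\theta)\ge\theta/4$ on $(0,2]$.

Let $Y$ be any of $\Gamma(\theta)$, $V(\theta)$ and $S_3(\theta)$. Before the conditioning, $Y$ is a sum of $n$ independent terms, one for each variable. A term is bounded by a polynomial in the number of points of its variable in $P_\theta$, and it vanishes unless this number is at least three. So its first four moments are $O(\theta^3)$. For $\theta\ge n^{-1/3}$ it follows that
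\begin{equation}\label{e:moments}
\|Y\|_4=O(n\theta^3)\qquad\text{and}\qquad\E(Y-\E_0Y)^4=O(n^2\theta^6).
\end{equation}

We find the core with the \emph{cut-off line algorithm}. A level $\theta$ starts at $c$. While some remaining point is pure, that is, has no remaining mate, we select one such point by a rule which does not look at the heights. We lower the level until it meets a remaining point other than the selected one. We then pair these two points and remove them.

At the start of each step, given the past, the remaining heights are independent and uniform below the level. So the partner of the selected point is uniform, and the algorithm generates the core of $I(n,c)$. Let $\theta^*$ be the level at which it stops.

At every level $\theta\ge\theta^*$, the pairs of mates among the remaining points are exactly the pairs of mates in $P_\theta$. Indeed, this holds at the start. A selected point lies in no such pair, so its removal changes neither collection. A point which does lie in such a pair is removed exactly when it leaves $P_\theta$. Applying this at $\theta^*$, we obtain
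\begin{equation}\label{e:kernelcount}
3N+R=S_3(\theta^*)\qquad\text{and}\qquad R=S_4(\theta^*).
\end{equation}

For $\theta\ge\theta^*$ let $A(\theta)$ be the number of remaining pure points, including the selected one, so that $A(\theta^*)=0$. Define
\begin{equation}\label{e:Z}
Z(\theta)=\frac{A(\theta)-1-\Gamma(\theta)}{\theta^2}+\frac{\kappa n\eps}{c}.
\end{equation}
This process is a martingale as the level falls, which leads to the following bound. The proof is in Appendix \ref{s:appendix}.

\begin{lemma}\label{l:martingale}
If $1\le c\le2$ and $n^{-1/3}\le\theta\le c$, then
\[
\E\sup_{\max\{\theta,\theta^*\}\le s\le c}Z(s)^4=O\left(\frac{n^2}{\theta^2}\right).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:kernel}]
Fix $0<\delta\le\frac1{10}$ and define $\theta_-$ and $\theta_+$ by
\[
\psi(\theta_-)=(1-\delta)\frac\eps c,\qquad\psi(\theta_+)=(1+\delta)^4\frac\eps c.
\]
If $\eps_0$ is small, these numbers exist in $(0,c)$, and $\theta_\pm=2\eps(1+O(\delta+\eps))$. Both are of order $\eps$, so they exceed $n^{-1/3}$ for large $n$.

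Suppose first that $\theta^*\le\theta_-$. Since $A(\theta_-)\ge0$, \eqref{e:means} and \eqref{e:Z} give
\[
\theta_-^2Z(\theta_-)+\Gamma(\theta_-)-\E_0\Gamma(\theta_-)\ge\frac{\delta\kappa n\eps\theta_-^2}{c}-1.
\]
By \eqref{e:moments}, Lemma \ref{l:martingale} and Markov's inequality,
\begin{equation}\label{e:low}
\Prob(\theta^*\le\theta_-)=O_\delta\left((\eps^3n)^{-2}\right).
\end{equation}

Next let $\theta_i=(1+\delta)^i\theta_+$ for $i\ge0$, and suppose that $\theta_i\le\theta^*<\theta_{i+1}$. We have $A(\theta^*)=0$ and $\eps/c\le(1+\delta)^{-4}\psi(\theta_i)$, and so
\[
Z(\theta^*)\le\frac{\kappa n\psi(\theta_i)}{(1+\delta)^4}-\frac{\Gamma(\theta_i)}{(1+\delta)^2\theta_i^2}.
\]
Hence either $\Gamma(\theta_i)\le\E_0\Gamma(\theta_i)/(1+\delta)$, or $Z(\theta^*)\le-\delta(1+\delta)^{-4}\kappa n\psi(\theta_i)$. Using \eqref{e:moments} in the first case and Lemma \ref{l:martingale} in the second, we get
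\begin{equation}\label{e:high}
\Prob(\theta_i\le\theta^*<\theta_{i+1})=O_\delta\left((n\theta_i^3)^{-2}\right).
\end{equation}

By \eqref{e:low} and \eqref{e:high}, the event $\mathcal E=\{\theta_-<\theta^*<\theta_+\}$ holds whp. On $\mathcal E$, monotonicity and \eqref{e:kernelcount} give
\[
\left|N-\alpha\eps^3n\right|+R\le\left|S_3(\theta_-)-3\alpha\eps^3n\right|+\left|S_3(\theta_+)-3\alpha\eps^3n\right|+2S_4(\theta_+).
\]
By \eqref{e:means} and \eqref{e:moments}, the right-hand side has mean $O\big((\delta+\eps)\eps^3n+\sqrt{\eps^3n}\big)$.

Outside $\mathcal E$ we bound the left-hand side by $\alpha\eps^3n+S_3(\theta^*)$. The first term contributes $o(\eps^3n)$ to the mean. For the second, H\"older's inequality together with \eqref{e:moments}, \eqref{e:low} and \eqref{e:high} gives
\[
\E\left[S_3(\theta^*)\mathbf 1_{\mathcal E^c}\right]=O_\delta\left(\eps^3n\,(\eps^3n)^{-3/2}+\sum_{i\ge0}n\theta_i^3\,(n\theta_i^3)^{-3/2}\right)=o(1).
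\]
Since $\delta$ was arbitrary, the theorem follows.
\end{proof}

\section{A finer look at the optimum of $F(n,m)$}\label{s:proofs}
From now on we put $\gamma=8\rho$, with $\rho$ as in Theorem \ref{t:cubiclimit}. That $\gamma$ is positive is shown in Section \ref{s:constant}.

\subsection{The number of violated clauses: proof of Theorem \ref{t:main}}
We first treat the Poisson instance, and then fix the number of clauses by monotonicity.

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $u(F(n,m))\le2n$, the claim is trivial for $\eps>\eps_0/2$ once $C$ is large. So we may assume that $\eps\le\eps_0/2$.

Consider the formula $I=I(n,1+\eps')$, where $\eps'=(1+o(1))\eps$, and condition on the points of its kernel. Let $N$ and $R$ be as in Theorem \ref{t:kernel}, and let $N'\in\{N-1,N\}$ be even. By Lemmas \ref{l:reduction} and \ref{l:pairing}(ii), there is a coupling in which $|u(I)-u(K_{N'})|\le R+3$.

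By Theorem \ref{t:cubiclimit} and Lemma \ref{l:pairing}(i), for every $\delta>0$ and all even $k$ we have $\E|u(K_k)-\rho k|\le\delta k+O_\delta(1)$. Therefore
\[
\E|u(I)-\rho N|\le\E R+\delta\,\E N+O_\delta(1).
\]
As $\delta$ is arbitrary, Theorem \ref{t:kernel} yields
\begin{equation}\label{e:poissonresult}
\E\left|u(I(n,1+\eps'))-\gamma\eps^3n\right|\le(O(\eps)+o(1))\,\eps^3n.
\end{equation}

Now take an infinite sequence of independent random clauses, and let $X_k$ be the value of $u$ on the first $k$ of them. Let $M_\pm$ be independent of this sequence and distributed as the number of clauses of $I(n,1+\eps\pm n^{-1/3})$. Then whp $M_-\le m\le M_+$. Since $X_k$ is non-decreasing in $k$, writing $a=\gamma\eps^3n$ we have
\begin{align*}
\Prob(M_+\ge m)\,\E(X_m-a)^+&\le\E|X_{M_+}-a|,\\
\Prob(M_-\le m)\,\E(a-X_m)^+&\le\E|X_{M_-}-a|.
\end{align*}
As $n^{-1/3}=o(\eps)$, \eqref{e:poissonresult} applies to both right-hand sides. This proves the required bound for $F^*(n,m)$. By \eqref{e:simple}, passing to $F(n,m)$ costs only a constant factor.
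\end{proof}

\subsection{Bounds on the constant: proof of Theorem \ref{t:constant}}\label{s:constant}
Our first lemma is the zero temperature case of the replica symmetric bound of Franz and Leone \cite{FL}. We include its short proof.

\begin{lemma}\label{l:FL}
Let $c>0$, let $\mu$ be a finite measure on $(0,1]$, and write $\bar\mu(s)=\mu((s,1])$. Let $Y$ and $Y'$ be independent, each distributed as the sum of the elements of a Poisson process with intensity $c\mu$. Then
\[
\frac1n\E\, u(F^*(n,\Po(cn)))\ge\E\min\{Y,Y'\}-c\int_0^1\bar\mu(s)^2\,ds.
\]
\end{lemma}

\begin{proof}
For $t\in[0,1]$ take $\Po(tcn)$ random clauses. Independently, attach to each literal a Poisson process of \emph{weights} with intensity $(1-t)c\mu$. Let $\Phi_t(\sigma)$ be the number of violated clauses plus the total weight of the false literals.

For a literal $a$, let $h_a$ be the minimum of $\Phi_t$ over the assignments making $a$ true, minus $\min\Phi_t$. Adding the clause $(a\vee b)$ increases $\min\Phi_t$ by $\min\{1,h_a,h_b\}$. Adding a weight $w$ to $a$ increases it by $\min\{w,h_a\}$. If $T(s)$ denotes the proportion of literals with $h_a>s$, then \eqref{e:derivative} gives
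\[
\frac d{dt}\E\min\Phi_t=cn\,\E\int_0^1\left(T(s)^2-2T(s)\bar\mu(s)\right)ds\ge-cn\int_0^1\bar\mu(s)^2\,ds.
\]
At $t=0$ the variables do not interact, so $\E\min\Phi_0=n\,\E\min\{Y,Y'\}$. Integrating over $t$ proves the lemma.
\end{proof}

The second lemma compares clauses with signed edges. It holds at every density.

\begin{lemma}\label{l:comparison}
For all $n$ and $\lambda>0$ we have $\E\, u(F^*(n,\Po(2\lambda)))\le\E\, u(G^*(n,\Po(\lambda)))$.
\end{lemma}

\begin{proof}
Let $I_t$ consist of $\Po(2t\lambda)$ random clauses and, independently, $\Po((1-t)\lambda)$ random signed edges. Call a variable \emph{frozen} if it takes the same value in all optimal assignments of $I_t$, and let $\phi$ be the proportion of frozen variables.

A random clause increases $u$ exactly when both its literals lie in the backbone, which has probability $(\phi/2)^2$. A random signed edge increases $u$ whenever both its ends are frozen and its sign disagrees with their values. So it does so with probability at least $\phi^2/2$. By \eqref{e:derivative},
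\[
\frac d{dt}\E\, u(I_t)\le\E\left(2\lambda\cdot\frac{\phi^2}4-\lambda\cdot\frac{\phi^2}2\right)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:constant}]
Fix a small $\eps>0$, put $c=1+\eps$, and let $n\to\infty$. Changing the number of constraints by $O(\sqrt n)$ in mean changes $\E\, u$ by $O(\sqrt n)$. Hence \eqref{e:poissonresult} gives
\begin{equation}\label{e:fixed}
\frac1n\E\, u(F^*(n,\Po(cn)))=\gamma\eps^3+O(\eps^4)+o(1).
\end{equation}

\textbf{Lower bound.} Let $\mu_0$ be Lebesgue measure on $(0,1]$ plus a unit atom at $1$. For $0<s<1$ we have $\bar\mu_0(s)=2-s$, and the set $\{(y,z):y+z>s\}$ has product measure $4-s^2/2$. Thus
\begin{align*}
\int\min\{x,y\}\,d\mu_0^{\otimes2}&=\int_0^1(2-s)^2\,ds=\frac73,\\
\int\min\{x,y+z\}\,d\mu_0^{\otimes3}&=\int_0^1(2-s)\left(4-\frac{s^2}2\right)ds=\frac{139}{24}.
\end{align*}
Apply Lemma \ref{l:FL} with $\mu=\beta\eps\mu_0$, where $\beta=\frac{112}{255}$. In $\E\min\{Y,Y'\}$, keep only the outcomes in which the two Poisson processes have $(1,1)$, $(1,2)$ or $(2,1)$ elements. The left-hand side of \eqref{e:fixed} is then at least
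\[
e^{-4c\beta\eps}\left(\frac73(c\beta\eps)^2+\frac{139}{24}(c\beta\eps)^3\right)-\frac73c(\beta\eps)^2
=\left(\frac73\beta^2-\frac{85}{24}\beta^3\right)\eps^3+O(\eps^4).
\]
Letting $\eps\to0$, we obtain $\gamma\ge\frac73\beta^2-\frac{85}{24}\beta^3=\frac{87808}{585225}>\frac3{20}$.

\textbf{Upper bound.} Let $G$ be the signed graph $I(n,c)$. For each fixed $k$, the expected number of cycles of length at most $k$ in $G$ is bounded, and at most $n/k$ longer cycles can be vertex-disjoint. Hence $\E z(G)=o(n)$. Lemmas \ref{l:reduction} and \ref{l:pairing}(ii) and Theorems \ref{t:cubicsigned} and \ref{t:kernel}, now with $\alpha=\frac43$, give
\[
\E\, u(G)\le\tfrac34\eta\,\E N+\E R+o(n)\le\left(\eta\eps^3+O(\eps^4)+o(1)\right)n.
\]
The same bound follows for $G^*(n,\Po(cn/2))$. Lemma \ref{l:comparison} and \eqref{e:fixed} now give $\gamma\le\eta+O(\eps)$, and so $\gamma\le\eta$. Finally, $\eta<\frac3{16}$ because $\cos\frac{3\pi}{16}=0.831\ldots<\frac56$.
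\end{proof}

\subsection{The backbone: proof of Theorem \ref{t:backbone}}
We expose the clauses one at a time, so that the backbone determines the growth of $u$.

\begin{proof}[Proof of Theorem \ref{t:backbone}]
Let $j<m$ and $B=B(F(n,j))$. Adding a uniformly chosen absent clause to $F(n,j)$ produces $F(n,j+1)$, and it increases $u$ exactly when both its literals lie in $B$. The set $B$ contains no complementary pair, so there are $\binom{|B|}2$ such clauses, of which at most $j$ are already present. Since $|B|\le n$, it follows that
\[
\E\, u(F(n,j+1))-\E\, u(F(n,j))=\frac{\E|B|^2+O(n)}{4n^2+O(n)}.
\]
Summing over $j<m$, we find that the sum in the theorem equals
\[
(4+o(1))n^2\,\E\, u(F(n,m))+O(n^2).
\]
As $n^2=o(\eps^3n^3)$, the result follows from Theorem \ref{t:main}.
\end{proof}

\section{Cubic instances: proofs of Theorems \ref{t:cubiclimit} and \ref{t:cubicsigned}}\label{s:cubic}

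\subsection{Cubic formulas: proof of Theorem \ref{t:cubiclimit}}
Following the scheme of \cite{Salez}, we compare one cubic formula with two disjoint smaller ones, changing one clause at a time.

\begin{proof}[Proof of Theorem \ref{t:cubiclimit}]
Write $a_N=\E\, u(K_N)$. Let $N=N_1+N_2$, where $N_1$ and $N_2$ are even and $\pi_i:=N_i/N\in[\frac13,\frac23]$. By Lemma \ref{l:subadd}, applied to the sequence $(a_{2i})$, it suffices to prove that
\begin{equation}\label{e:subadd}
a_N\le a_{N_1}+a_{N_2}+O(N^{2/3}).
\end{equation}
We may assume that $N$ is large. Split the variables into classes of sizes $N_1$ and $N_2$, with point sets $Q_1$ and $Q_2$.

The \emph{type} of a partial pairing is the vector $\mathbf k=(k_{11},k_{12},k_{22})$ which counts its pairs inside $Q_1$, between $Q_1$ and $Q_2$, and inside $Q_2$. We write $\mathbf e_{11}$, $\mathbf e_{12}=\mathbf e_{21}$ and $\mathbf e_{22}$ for the unit vectors. A type leaves $3N_i-2k_{ii}-k_{12}$ \emph{free} points in $Q_i$, and it is \emph{feasible} if both these numbers are non-negative. For feasible $\mathbf k$, let $f(\mathbf k)$ be the mean of $u$ over all partial pairings of type $\mathbf k$. Otherwise let $f(\mathbf k)=0$. Thus $0\le f\le3N/2$.

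Take a uniform partial pairing of type $\mathbf k$, and add a uniform pair of distinct free points, one from $Q_i$ and one from $Q_j$. By symmetry, the result is uniform of type $\mathbf k+\mathbf e_{ij}$. Hence $f$ changes by at most one in each feasible step. Passing through the coordinatewise minimum, we get
\begin{equation}\label{e:lipschitz}
|f(\mathbf k)-f(\mathbf k')|\le|\mathbf k-\mathbf k'|_1\qquad\text{for feasible }\mathbf k,\mathbf k'.
\end{equation}

Let $r=\lceil N^{2/3}\rceil$, and suppose that $\mathbf k$ leaves at least $r$ free points in each class. For a uniform partial pairing of type $\mathbf k$, let $b_i$ be the proportion of the free points of $Q_i$ whose literal lies in the backbone. A new clause increases $u$ exactly when both its literals lie in the backbone, so
\[
f(\mathbf k+\mathbf e_{ij})-f(\mathbf k)=\E(b_ib_j)+O(1/r).
\]
The error term accounts for sampling without replacement when $i=j$. Since $(\pi_1b_1+\pi_2b_2)^2\le\pi_1b_1^2+\pi_2b_2^2$, we conclude that
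\begin{equation}\label{e:convex}
\sum_{i,j}\pi_i\pi_jf(\mathbf k+\mathbf e_{ij})\le\sum_i\pi_if(\mathbf k+\mathbf e_{ii})+O(1/r).
\end{equation}

Put $h=3N/2-3r$. Take independent random vectors $\xi_1,\dots,\xi_h,\xi_1',\dots,\xi_h'$ as follows. Each $\xi_t$ equals $\mathbf e_{ij}$, where $i$ and $j$ are independent with law $(\pi_1,\pi_2)$. Each $\xi'_t$ equals $\mathbf e_{ii}$ with probability $\pi_i$. For $0\le t\le h$ set
\[
\mathbf k_t=\xi_1+\dots+\xi_t+\xi'_{t+1}+\dots+\xi'_h.
\]
Every summand uses at most two points of $Q_i$, and $2\pi_i$ on average. So $\mathbf k_t$ leaves on average $6\pi_ir\ge2r$ free points in $Q_i$. By Hoeffding's inequality, it leaves at least $r$ free points in each class with probability $1-e^{-\Omega(N^{1/3})}$. The same is then true of $\mathbf k_t-\xi_t=\mathbf k_{t-1}-\xi'_t$, which is independent of $\xi_t$ and $\xi_t'$. Applying \eqref{e:convex} to this vector gives $\E f(\mathbf k_t)\le\E f(\mathbf k_{t-1})+O(1/r)$, and hence
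\begin{equation}\label{e:ends}
\E f(\mathbf k_h)\le\E f(\mathbf k_0)+O(N^{1/3}).
\end{equation}

It remains to identify the two ends. We have $a_{N_1}+a_{N_2}=f(3N_1/2,0,3N_2/2)$, and the expected distance from $\mathbf k_0$ to this type is $O(r)$. Also $a_N=\E f(\mathbf k^*)$, where $\mathbf k^*$ is the type of a uniform pairing of all the points. Its mean is $\frac{3N}2(\pi_1^2,2\pi_1\pi_2,\pi_2^2)+O(1)$, and its coordinates have variance $O(N)$ by Lemma \ref{l:pairing}(i). So $\E|\mathbf k^*-\mathbf k_h|_1=O(r)$. Now \eqref{e:subadd} follows from \eqref{e:lipschitz} and \eqref{e:ends}, since infeasible values of $\mathbf k_0$ and $\mathbf k_h$ contribute $o(1)$.
\end{proof}

\subsection{Signed cubic graphs: proof of Theorem \ref{t:cubicsigned}}
We round an approximate Gaussian eigenvector and then correct it locally. These Gaussian processes were studied by Cs\'oka, Gerencs\'er, Harangi and Vir\'ag \cite{CGHV} and applied to bisections by Lyons \cite{Lyons}. The local correction, and the value $\frac34\eta=0.1398\ldots$, appear in the work of Lichev and Mitsche \cite{LM} on the minimum bisection. We check that the construction works in the presence of signs.

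\begin{proof}[Proof of Theorem \ref{t:cubicsigned}]
Fix an integer $\ell\ge2$. Call a vertex of $H_N$ \emph{good} if the ball of radius $\ell+1$ around it induces a tree. The expected number of cycles of any fixed length is bounded, so the expected number of vertices which are not good is $O_\ell(1)$.

Let $(\zeta_w)$ be independent standard Gaussians, indexed by the vertices. Let $d(v,w)$ be the graph distance, and let $s(v,w)$ be the product of the signs along a fixed shortest path from $v$ to $w$. Define
\[
X_v=\sum_{w:\,d(v,w)\le\ell}2^{-d(v,w)/2}s(v,w)\zeta_w,\qquad\sigma_v=\operatorname{sign}X_v.
\]
Let $v$ be good, with neighbours $w_1,w_2,w_3$, and put $Y_i=s(v,w_i)X_{w_i}$. The edge $vw_i$ is violated by $\sigma$ exactly when $X_v$ and $Y_i$ have opposite signs. In a tree $s(v,w_i)s(w_i,w)=s(v,w)$, so the signs cancel in all covariances. Counting vertices by distance gives
\[
\Var X_v=\Var Y_i=1+\frac{3\ell}2,\qquad\Cov(X_v,Y_i)=\sqrt2\,\ell,\qquad\Cov(Y_i,Y_j)=\frac{5\ell-3}4\quad(i\ne j).
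\]

Let $q_1=\Prob(X_vY_1<0)$ and $q_2=\Prob(Y_1Y_2<0)$. Centred jointly Gaussian variables with correlation $x$ have opposite signs with probability $\frac1\pi\arccos x$, so $q_2\to\eta$ as $\ell\to\infty$. We have $Y_iY_j<0$ exactly when one of $vw_i$ and $vw_j$ is violated and the other is not. Hence both are violated with probability $q_1-q_2/2$.

Let $q_3$ be the probability that all three edges at $v$ are violated. On this event
\[
|2\sqrt2X_v-Y_1-Y_2-Y_3|\ge2\sqrt2|X_v|.
\]
The Gaussian on the left has variance $\frac{13}2$, whereas $\Var X_v\to\infty$. So $q_3\to0$ as $\ell\to\infty$.

Let $D$ be the set of good vertices which meet exactly two violated edges. Then
\[
\E|D|=3\left(q_1-\frac{q_2}2-q_3\right)N+O_\ell(1).
\]
The violated edges inside $D$ form disjoint paths and cycles. Each of these cycles is longer than $\ell$, so there are at most $N/\ell$ of them. Thus there is a set $D'\subseteq D$ which spans no violated edge and has size at least $(|D|-N/\ell)/2$.

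Reversing $\sigma$ on $D'$ repairs $2|D'|$ violated edges and breaks at most $|D'|$ satisfied edges. Since $\sigma$ violates $\frac32q_1N+O_\ell(1)$ edges on average,
\[
\E\, u(H_N)\le\frac32q_1N-\E|D'|+O_\ell(1)\le\left(\frac34q_2+\frac32q_3+\frac1{2\ell}\right)N+O_\ell(1).
\]
The theorem follows on letting $N\to\infty$ and then $\ell\to\infty$.
\end{proof}

\section{Discussion}\label{s:discussion}
The main question left open by our results is the value of the constant.

\begin{question}
What is $\gamma$? Can it be obtained as a scaling limit of the zero temperature M\'ezard--Parisi formula studied in \cite{Panchenko}?
\end{question}

There is non-rigorous evidence that our lower bound is close to the truth. Cavity calculations \cite{MP} and simulations \cite{Boettcher} for the $\pm J$ spin glass on a random cubic graph suggest that $u(H_N)$ is about $0.114N$. With this value in place of Theorem \ref{t:cubicsigned}, our proof would give $\gamma<0.153$.

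A leading term of $\eps^3n/6$ is stated for signed graphs in \cite{RR}, and for MAX CUT in \cite{DMRR}. Lemma \ref{l:comparison} would turn this into $\gamma\le\frac16$. We have not used these statements, because they correspond to $u(H_N)=(\frac18+o(1))N$, which disagrees with the estimates just mentioned.

Lemma \ref{l:comparison} loses only when two variables which are not frozen have the same product in all optimal assignments. We do not know whether this loss affects the leading term.

\begin{question}
Is $\gamma$ strictly smaller than $\frac43\liminf_{N\to\infty}\E\, u(H_N)/N$?
\end{question}

Finally, the order of the kernel and the optimum of a cubic formula should both have Gaussian fluctuations. This suggests a refinement of Theorem \ref{t:main}.

\begin{conjecture}
There is a constant $\tau>0$ such that, if $m=(1+\eps)n$ with $\eps^3n\to\infty$ and $\eps=o(1)$, then
\[
\frac{u(F(n,m))-\E\, u(F(n,m))}{\tau\sqrt{\eps^3n}}
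\]
converges in distribution to a standard Gaussian.
\end{conjecture}

\begin{thebibliography}{99}
\bibitem{BGT} M. Bayati, D. Gamarnik and P. Tetali, Combinatorial approach to the interpolation method and scaling limits in sparse random graphs, \emph{Ann. Probab.} 41 (2013), 4080--4115.
\bibitem{Boettcher} S. Boettcher, Numerical results for ground states of spin glasses on Bethe lattices, \emph{Eur. Phys. J. B} 31 (2003), 29--39.
\bibitem{Bollobas} B. Bollob\'as, The evolution of sparse graphs, in \emph{Graph Theory and Combinatorics}, Academic Press, 1984, 35--57.
\bibitem{BBCKW} B. Bollob\'as, C. Borgs, J. T. Chayes, J. H. Kim and D. B. Wilson, The scaling window of the 2-SAT transition, \emph{Random Structures Algorithms} 18 (2001), 201--256.
\bibitem{dBE} N. G. de Bruijn and P. Erd\H{o}s, Some linear and some quadratic recursion formulas II, \emph{Indag. Math.} 14 (1952), 152--163.
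\bibitem{CR} V. Chv\'atal and B. Reed, Mick gets some (the odds are on his side), in \emph{Proc. 33rd FOCS}, 1992, 620--627.
\bibitem{CGHS} D. Coppersmith, D. Gamarnik, M. Hajiaghayi and G. B. Sorkin, Random MAX SAT, random MAX CUT, and their phase transitions, \emph{Random Structures Algorithms} 24 (2004), 502--545.
\bibitem{CGHV} E. Cs\'oka, B. Gerencs\'er, V. Harangi and B. Vir\'ag, Invariant Gaussian processes and independent sets on regular graphs of large girth, \emph{Random Structures Algorithms} 47 (2015), 284--303.
\bibitem{DMRR} H. Daud\'e, C. Mart\'inez, V. Rasendrahasina and V. Ravelomanana, The MAX-CUT of sparse random graphs, in \emph{Proc. 23rd SODA}, 2012.
\bibitem{DEKM} T. A. Do, J. Erde, M. Kang and M. Missethan, Component behaviour and excess of random bipartite graphs near the critical point, arXiv preprint, 2021.
\bibitem{FL} S. Franz and M. Leone, Replica bounds for optimization problems and diluted spin systems, \emph{J. Stat. Phys.} 111 (2003), 535--564.
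\bibitem{GKK} L. Gishboliner, M. Krivelevich and G. Kronenberg, On MAXCUT in strictly supercritical random graphs, and coloring of random graphs and random tournaments, \emph{Random Structures Algorithms} 52 (2018), 545--559.
\bibitem{Goerdt} A. Goerdt, A threshold for unsatisfiability, \emph{J. Comput. System Sci.} 53 (1996), 469--486.
\bibitem{JL} S. Janson and M. J. Luczak, A simple solution to the $k$-core problem, \emph{Random Structures Algorithms} 30 (2007), 50--62.
\bibitem{Kim} J. H. Kim, Finding cores of random 2-SAT formulae via Poisson cloning, arXiv preprint, 2008.
\bibitem{LM} L. Lichev and D. Mitsche, On the minimum bisection of random 3-regular graphs, \emph{Electron. J. Combin.} 30 (2023).
\bibitem{Luczak} T. {\L}uczak, Component behavior near the critical point of the random graph process, \emph{Random Structures Algorithms} 1 (1990), 287--310.
\bibitem{Lyons} R. Lyons, Factors of IID on trees, \emph{Combin. Probab. Comput.} 26 (2017), 285--300.
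\bibitem{MP} M. M\'ezard and G. Parisi, The cavity method at zero temperature, \emph{J. Stat. Phys.} 111 (2003), 1--34.
\bibitem{MZ} R. Monasson and R. Zecchina, Statistical mechanics of the random $K$-satisfiability model, \emph{Phys. Rev. E} 56 (1997), 1357--1370.
\bibitem{Panchenko} D. Panchenko, The satisfiability threshold for random $K$-SAT and the zero-temperature M\'ezard--Parisi formula, arXiv:2611.35973, 2026.
\bibitem{PT} D. Panchenko and M. Talagrand, Bounds for diluted mean-fields spin glass models, \emph{Probab. Theory Related Fields} 130 (2004), 319--336.
\bibitem{RR} V. Rasendrahasina and V. Ravelomanana, Limit theorems for random MAX-2-XORSAT, in \emph{Proc. LATIN 2010}, Springer, 2010.
\bibitem{Salez} J. Salez, The interpolation method for random graphs with prescribed degrees, \emph{Combin. Probab. Comput.} 25 (2016), 436--447.
\end{thebibliography}

\appendix
\section{Proof of Lemma \ref{l:martingale}}\label{s:appendix}
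Parametrise the level $s$ by the time $t=\log(c/s)$, and stop all processes when the algorithm stops. We use the filtration generated by the initial numbers of points and the steps taken so far. Until the algorithm stops, each remaining point other than the selected one is met by the level at rate one.

Let $L$ be the number of remaining points, including the selected one. Let $j(x)$ be the number of remaining mates of a remaining point $x$, and let $W=\sum_xj(x)$. Then
\[
D:=L-1-W=A-1-\Gamma.
\]
If the level meets $x$, then $L$ decreases by $2$ and $W$ decreases by $2j(x)$, because the selected point has no mate. So $D$ jumps by $2(j(x)-1)$. Summing over the $L-1$ unselected points, the drift of $D$ is
\[
2\left(W-(L-1)\right)=-2D.
\]
Given the initial points, $D$ is bounded. Hence $D/s^2$ is a martingale, and so is $Z$.

At the start, $L$ and $W$ are sums of $n$ independent terms under $\E_0$, with means $\kappa cn$ and $\kappa c^2n$ and with bounded fourth moments for each term. The constant in \eqref{e:Z} cancels $(\kappa cn-\kappa c^2n)/c^2$, and therefore
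\[
\E Z(c)^4=O(n^2).
\]

Run the process down to the level $\max\{\theta,\theta^*\}$. Let $Z^*$ be the supremum of $|Z|$ over this period, and put $y=\|Z^*\|_4$, which is finite. Let $[Z]=\sum(\Delta Z)^2$ be the sum of the squared jumps, and let $\langle Z\rangle$ be its compensator. As the compensator is continuous, $\E([Z]-\langle Z\rangle)^2=\E\sum(\Delta Z)^4$. The Burkholder--Davis--Gundy inequality, $\E\sup|Z-Z(c)|^4=O(\E[Z]^2)$, therefore gives
\begin{equation}\label{e:BDG}
y^4=O\left(n^2+\E\langle Z\rangle^2+\E\sum(\Delta Z)^4\right).
\end{equation}

At any level $s$ in this period, \eqref{e:Z} gives $A(s)\le s^2Z^*+1+\Gamma(s)$. Also $\Gamma(s)\le V(s)$. So for $k\in\{2,4\}$,
\[
\sum_x|j(x)-1|^k\le A(s)+V(s)\le s^2Z^*+1+2V(s)=:U(s).
\]
By \eqref{e:moments}, $\|U(s)\|_2\le s^2y+O(ns^3)$ for $\theta\le s\le c$. The jumps of $Z$ are $2(j(x)-1)/s^2$, and $|dt|=ds/s$. Hence
\begin{align*}
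\|\langle Z\rangle\|_2&\le4\int_\theta^c\|U(s)\|_2\,s^{-5}\,ds=O\left(y\theta^{-2}+n\theta^{-1}\right),\\
\E\sum(\Delta Z)^4&\le16\int_\theta^c\E U(s)\,s^{-9}\,ds=O\left(y\theta^{-6}+n\theta^{-5}\right).
\end{align*}

Put $y_0=\sqrt{n/\theta}$. Since $n\theta^3\ge1$, we have $\theta^{-2}\le y_0$. So \eqref{e:BDG} becomes
\[
y^4=O\left(y_0^4+y^2y_0^2+yy_0^3\right).
\]
It follows that $y=O(y_0)$, which is the assertion of the lemma. \qed

\end{document}
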